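\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\renewcommand{\S}{\mathcal S}
\newcommand{\ip}{\mathbin{\lrcorner}}

\title{\bf Shifting for vector spaces and the Frankl--Tokushige conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\F_1,\ldots,\F_r$ be $r$-cross $t$-intersecting families of subspaces of $\mathbb F_q^n$, of dimensions $k_1,\ldots,k_r>t$. We prove that $\prod_i|\F_i|\le\prod_i{n-t\brack k_i-t}$ whenever $k_1+\cdots+k_r\le(r-1)n$, and we find all extremal families. The only case left open is that of $q=2$, $r\ge3$ and $t\in\{2,3,4\}$ with $k_1+\cdots+k_r$ exactly $(r-1)n$. In particular, the conjecture of Frankl and Tokushige on $r$-cross $1$-intersecting families of subspaces is true, in a wider range than conjectured, and the maximum product for two families is determined for all $n$. The proof rests on a shifting operation which turns the families into unions of Schubert varieties without making them smaller.
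\end{abstract}

\section{Introduction}

Throughout, $q$ is a prime power and $V$ is a vector space of dimension $n$ over $\mathbb F_q$. The set of its $k$-subspaces is written ${V\brack k}$. It has ${n\brack k}$ members, where for real $y\ge k$
$$
{y\brack k}=\prod_{i=0}^{k-1}\frac{q^{y-i}-1}{q^{k-i}-1}.
$$
We abbreviate ${m\brack 1}$ to $[m]$.

Families $\F_i\subseteq{V\brack k_i}$ $(1\le i\le r)$ are \emph{$r$-cross $t$-intersecting} if $\dim(F_1\cap\cdots\cap F_r)\ge t$ for every choice of $F_i\in\F_i$. The basic example is a \emph{$t$-star}, in which each $\F_i$ consists of all $k_i$-subspaces containing one fixed $t$-subspace. The question is when the $t$-star has the largest product of sizes. We always take $k_1\ge\cdots\ge k_r$.

For $r=2$, the $t$-star was shown to be optimal by Tokushige \cite{T} when $k_1=k_2\le n/2$, and by Suda and Tanaka \cite{ST} when $t=1$ and $k_1\le n/2$. For general $r$ and $t$, Cao, Lu, Lv and Wang \cite{CLLW} proved this for $n\ge k_1+k_2+t+1$. Wen and Lv lowered the threshold to $k_1+k_r+1$ for $q\ge3$ and to $k_1+k_r+2$ for $q=2$ (see \cite[Section~1]{LLW}). Much smaller $n$ should suffice when $r$ is large, according to the following conjecture of Frankl and Tokushige \cite{FT}.

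\begin{conj}\label{conj}
If $k_i\le(r-1)n/r$ for all $i$, then $r$-cross $1$-intersecting families $\F_i\subseteq{V\brack k_i}$ satisfy $\prod_i|\F_i|\le\prod_i{n-1\brack k_i-1}$.
\end{conj}

The analogue for sets was settled by Chang, Liu and Liu \cite{CLL}. For vector spaces, Shimizu and Tokushige \cite{ShT} proved the case in which all $k_i$ equal $k$ and $n-k$ is large in terms of $q$ and $r$. The closest earlier result is due to Li, Lv and Wen \cite{LLW}: for $r\ge3$ the $t$-star is optimal if $n\ge\frac r{r-1}(k_1+t)+1$. This leaves up to three values of $n$ open in Conjecture~\ref{conj}, for each choice of the $k_i$.

Our main theorem removes the additive term and replaces $k_1$ by the average of the $k_i$.

\begin{thm}\label{main}
Let $r\ge2$ and $n>k_1\ge\cdots\ge k_r\ge t\ge1$. Suppose that either
\begin{itemize}
\item[\rm(a)] $k_1+\cdots+k_r<(r-1)n$, or
\item[\rm(b)] $k_1+\cdots+k_r=(r-1)n$, $k_r>t$, and at least one of $q\ge3$, $r=2$, $t=1$, $t\ge5$ holds.
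\end{itemize}
If $\F_i\subseteq{V\brack k_i}$ $(1\le i\le r)$ are $r$-cross $t$-intersecting, then
$$
\prod_{i=1}^r|\F_i|\le\prod_{i=1}^r{n-t\brack k_i-t}.
$$
Equality holds if and only if the families form a $t$-star, or $r=2$, $n=k_1+k_2$ and $\F_i={M\brack k_i}$ $(i=1,2)$ for some $M\in{V\brack n-t}$.
\end{thm}

For $t=1$ the range is complete, since any $r$ subspaces with $\sum k_i>(r-1)n$ have a nonzero intersection. The hypothesis of Conjecture~\ref{conj} implies (a) or (b) unless all $k_i$ equal $1$, and that case is trivial.

\begin{cor}
Conjecture~\ref{conj} is true.
\end{cor}

For two families we obtain the answer for all $n$. (If $n\le k_1+k_2-t$, there is no restriction on the families.)

\begin{cor}\label{two}
Let $k_1\ge k_2>t\ge1$ and $n>k_1+k_2-t$. The maximum of $|\F_1||\F_2|$ over cross $t$-intersecting families $\F_i\subseteq{V\brack k_i}$ is
$$
{n-t\brack k_1-t}{n-t\brack k_2-t}\ \text{ if }n\ge k_1+k_2,\qquad
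{k_1+k_2-t\brack k_1}{k_1+k_2-t\brack k_2}\ \text{ if }n\le k_1+k_2.
$$
\end{cor}

The second formula is Theorem~\ref{main} applied to the annihilators, which are cross $(n-k_1-k_2+t)$-intersecting.

\begin{rema}
The bound $(r-1)n$ cannot be raised for any $r$. Let $t=(r-1)s+1$ and $\sum k_i=(r-1)n+1$ with $k_1\le n-s$. The families ${M\brack k_i}$ with $\dim M=n-s$ are $r$-cross $t$-intersecting, and their product is at least $q^{n-t-s}\prod_{y\ge1}(1-q^{-y})^r$ times that of the $t$-star. The assumption $k_r>t$ in (b) is also needed: for $r=2$, $k_2=t=1$ and $k_1=n-1\ge3$, the product $[n-2][2]>[n-1]$ is attained.

One would like to drop the last assumption in (b). This paper does not do so: the case $q=2$, $r\ge3$, $t\in\{2,3,4\}$, $\sum k_i=(r-1)n$ remains open.
\end{rema}

Our main tool is Theorem~\ref{shift}, which reduces the problem to unions of Schubert varieties. It uses degenerations of subspaces of an exterior power. Such degenerations were applied to intersection problems by Scott and Wilmer \cite{SW}, Woodroofe \cite{W}, and Bulavka, Gandini and Woodroofe \cite{BGW}; the last two papers realize combinatorial shifting in this way. Those works keep track of the dimension of the subspace. What we add is that a degeneration in a single coordinate never decreases the number of decomposable points over $\mathbb F_q$. This also shows that Schubert unions maximize the number of rational points among linear sections of a Grassmannian with given spanning dimension, as asked by Hansen, Johnsen and Ranestad \cite{HJR}.

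Section~2 develops the shifting. Section~3 treats the cases $t=1$ and $r=2$, and Section~4 treats the remaining cases and completes the proof of Theorem~\ref{main}. Three inequalities are deferred to Section~5.

\section{Shifting families of subspaces}

From now on we replace subspaces by their annihilators, and write $V$ again for the dual space. Put
$$
N=n-t,\qquad \ell_i=n-k_i,\qquad L=\ell_1+\cdots+\ell_r.
$$
Then $\sum k_i\le(r-1)n$ means $L\ge n$. We study tuples of families $\A_i\subseteq{V\brack\ell_i}$ that are \emph{$N$-bounded}: $\dim(U_1+\cdots+U_r)\le N$ for all $U_i\in\A_i$. Write
$$
\alpha_i=|\A_i|\Big/{N\brack\ell_i},\qquad\alpha=\alpha_1\cdots\alpha_r.
$$
A tuple is \emph{standard} if $\A_i={W\brack\ell_i}$ for all $i$ and some $N$-subspace $W$. It is \emph{dual standard} if $r=2$, $L=n$, and each $\A_i$ consists of all $\ell_i$-subspaces containing one fixed $t$-subspace. Both kinds have $\alpha=1$.

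For a subspace $E$ of $\bigwedge^\ell V$, let $\D(E)=\{U\in{V\brack\ell}:\bigwedge^\ell U\subseteq E\}$. Call a tuple of subspaces $E_i\subseteq\bigwedge^{\ell_i}V$ \emph{$N$-bounded} if
\begin{equation}\label{wedge}
(\xi_1\ip\omega_1)\wedge\cdots\wedge(\xi_r\ip\omega_r)=0
\end{equation}
for all $\omega_i\in E_i$ and $\xi_i\in\bigwedge^{j_i}V^*$ with $\sum(\ell_i-j_i)=N+1$. Here $\ip$ denotes contraction. If $\omega_i$ spans $\bigwedge^{\ell_i}U_i$, then $\xi_i\ip\omega_i$ ranges over $\bigwedge^{\ell_i-j_i}U_i$, so (\ref{wedge}) holds for all $\xi_i$ exactly when $\dim\sum U_i\le N$. By multilinearity, the spans of the Pl\"ucker vectors of $N$-bounded families are $N$-bounded. Conversely, if $(E_i)$ is $N$-bounded, so is $(\D(E_i))$.

Let $V=H\oplus\langle e\rangle$, and let $\varepsilon\in V^*$ vanish on $H$ with $\varepsilon(e)=1$. The \emph{degeneration} of $E$ at $(H,e)$ is
$$
\widehat E=\big(E\cap\textstyle\bigwedge^\ell H\big)\oplus\big(e\wedge(\varepsilon\ip E)\big).
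$$
It has the same dimension as $E$.

\begin{lemma}\label{degen}
The following hold.
\begin{itemize}
\item[\rm(i)] $|\D(E)|\le|\D(\widehat E)|$.
\item[\rm(ii)] If $(E_i)$ is $N$-bounded, then so is $(\widehat E_i)$.
\item[\rm(iii)] Let $(E_i)$ be $N$-bounded, with $1\le\ell_i<N<L$. Suppose that $\widehat E_i=\bigwedge^{\ell_i}W$ for some $N$-subspace $W$, and $|\D(E_i)|=|\D(\widehat E_i)|$, for all $i$. Then $E_i=\bigwedge^{\ell_i}W'$ for all $i$ and some $N$-subspace $W'$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The two families have the same members inside $H$. Fix $U'\in{H\brack\ell-1}$ with Pl\"ucker vector $\omega$. The $\ell$-subspaces meeting $H$ in $U'$ are the spaces $U'+\langle e+v\rangle$ with $v\in H/U'$. Such a space lies in $\D(E)$ when $(e+v)\wedge\omega\in E$. If this holds for some $v$, then $\omega\in\varepsilon\ip E$, and the set of all such $v$ is a coset of
$$
K=\{v\in H/U':v\wedge\omega\in E\}.
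$$
When $\omega\in\varepsilon\ip E$, the corresponding set for $\widehat E$ is $K$ itself. Now sum over $U'$.

(ii) Grade $\bigwedge V$ and $\bigwedge V^*$ by giving degree $1$ to $e$, degree $-1$ to $\varepsilon$, and degree $0$ to $H$ and to the annihilator of $e$. Wedge products and contractions add degrees, and $\widehat E_i$ is spanned by the highest-degree parts of the elements of $E_i$. Take homogeneous $\xi_i$ in (\ref{wedge}). Its component of the highest possible degree is (\ref{wedge}) for the highest-degree parts of the $\omega_i$.

(iii) The space $W$ is spanned by contractions of elements of the graded space $\widehat E_1$, so it is graded. If $W\subseteq H$, then $E_i=\widehat E_i$. Otherwise $W=W_0\oplus\langle e\rangle$ with $W_0\subseteq H$, and we write $H=W_0\oplus H_1$. Then $E_i\cap\bigwedge^{\ell_i}H=\bigwedge^{\ell_i}W_0$.

Since equality holds in (i), every $U'\in{W_0\brack\ell_i-1}$, with Pl\"ucker vector $\omega$, has a unique $v(U')\in H_1$ such that $(e+v(U'))\wedge\omega\in E_i$. If two such subspaces meet in codimension one, their Pl\"ucker vectors $\omega,\omega'$ have a decomposable sum. Comparing the three resulting elements of $E_i$ gives $v\wedge\omega+v'\wedge\omega'=v''\wedge(\omega+\omega')$ with $v,v',v''\in H_1$, whence $v=v'$. The Grassmann graph is connected, so $v(U')$ is a constant $v_i$. By dimension, $E_i=\bigwedge^{\ell_i}(W_0+\langle e+v_i\rangle)$.

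Suppose that $v_i\ne v_j$. As $L-2\ge\dim W_0$, we can choose one member from each $\D(E_h)$ so that the sum contains $e+v_i$, $e+v_j$ and $W_0$. It then has dimension at least $N+1$, a contradiction.
\end{proof}

Fix a basis $e_1,\ldots,e_n$ and put $V_s=\langle e_1,\ldots,e_s\rangle$. For $U\in{V\brack\ell}$ let $S(U)=\{y:U\cap V_y\ne U\cap V_{y-1}\}$. This is an $\ell$-set, and the number of its elements above $s$ is
$$
a_U(s)=\dim\big((U+V_s)/V_s\big).
$$
A family $\S$ of $\ell$-sets is \emph{shifted} if it is closed under replacing an element by a smaller non-element. A family of subspaces is \emph{shifted} if it equals $\{U:S(U)\in\S\}$ for a shifted $\S$. Annihilators of a shifted family form a shifted family with respect to the reversed dual basis.

\begin{thm}\label{shift}
For every $N$-bounded tuple $(\A_i)$ there is an $N$-bounded tuple $(\A_i')$ of shifted families with $|\A_i'|\ge|\A_i|$ for all $i$. Moreover, if $1\le\ell_i<N<L$, the tuple $(\A_i')$ is standard, and $|\A_i'|=|\A_i|$ for all $i$, then $(\A_i)$ is standard.
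\end{thm}
\begin{proof}
Let $E_i$ be the span of the Pl\"ucker vectors of $\A_i$. Degenerating \emph{at $e_y$} will mean that $H$ is spanned by the other basis vectors. Degenerate all $E_i$ at $e_1,\ldots,e_n$ in turn. Each step keeps the gradings already obtained. So in the end $E_i$ is spanned by monomials $e_C$, where $C$ runs over a family $\S_i$ of $\ell_i$-sets.

Next let $y<z$. Apply the linear map sending $e_z$ to $e_z+e_y$ and fixing the other basis vectors, and then degenerate at $e_y$. If $z\in C$, $y\notin C$ and $C'=(C\setminus\{z\})\cup\{y\}$, the map sends $e_C$ to $e_C\pm e_{C'}$; it fixes all other monomials. Hence $e_C$ is replaced by $e_{C'}$ if $C'\notin\S_i$, and is kept otherwise. This is the usual shift of $\S_i$. After finitely many such steps, all $\S_i$ are shifted.

The Pl\"ucker vector of $U$ is a multiple of $e_{S(U)}$ plus monomials obtained by decreasing elements of $S(U)$. Thus $\A_i':=\D(E_i)=\{U:S(U)\in\S_i\}$ is shifted, and Lemma~\ref{degen} (i) and (ii) give the first statement. In the situation of the second statement, the final spaces are $\bigwedge^{\ell_i}V_N$ and no step changes $|\D(E_i)|$. So we may apply Lemma~\ref{degen} (iii) to the steps in reverse order.
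\end{proof}

\section{The cases $t=1$ and $r=2$}

We use two published results. The first is the shadow theorem of Chowdhury and Patk\'os \cite{CP}: if $\A\subseteq{V\brack\ell}$ has size ${y\brack\ell}$ with $y\ge\ell$ real, then at least ${y\brack\ell-1}$ subspaces of dimension $\ell-1$ lie in members of $\A$. (It is also used in \cite{ShT} to reach the critical value of $n$.) The second is the case $n=2k$ of Tokushige's theorem \cite{T}: if $r=2$ and $t<\ell_1=\ell_2=n/2$, then $\alpha\le1$, with equality only for standard and dual standard tuples.

\begin{prop}\label{small}
Suppose that $t=1$ or $r=2$, and that $0\le\ell_i\le N<n\le L$. Let $(\A_i)$ be an $N$-bounded tuple in which every family with $\ell_i=N$ has at most one member. Then $\alpha\le1$. If $\alpha=1$, then, after deleting the families with $\ell_i=0$, the tuple is standard or dual standard.
\end{prop}
\begin{proof}
We use induction on $n$, and for fixed $n$ on $L$. Assume $\alpha\ge1$, and delete the families with $\ell_i=0$. If some $\ell_i=N$, then all subspaces lie in the single member of $\A_i$ and we are done. So let $1\le\ell_1\le\cdots\le\ell_r\le N-1$.

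\medskip\noindent\textbf{Step 1.} \emph{The case $L>n$.}

Choose $i$ with $\alpha_i\le1$ if possible, and any $i$ otherwise. Replace $\A_i$ by its shadow, and write $|\A_i|={y\brack\ell_i}$. If $y>N$, the new value of $\alpha$ exceeds $1$, contrary to the induction hypothesis. So $y\le N$. Since ${y\brack\ell_i-1}/{y\brack\ell_i}$ decreases in $y$, the replacement does not decrease $\alpha$. Hence $\alpha=1$ and the new tuple is extremal.

Suppose that the new tuple is standard on $W$. Then every member of $\A_i$ lies in $W$: if $\ell_i\ge2$ its hyperplanes do, and if $\ell_i=1$ the other families can span $W$. So the original tuple is standard.

Suppose that it is dual standard, with fixed $t$-subspace $T$. The hyperplanes of a subspace cannot all contain $T$, so $\ell_i=1$. The members of $\A_i$ then lie in every $N$-subspace containing $T$, hence in $T$. This gives $\alpha=\alpha_i<1$, a contradiction.

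\medskip
From now on $L=n$. By Tokushige's theorem we may assume $\ell_1<\ell_2$ if $r=2$. In Steps 2--4 the families are assumed to be shifted.

\medskip\noindent\textbf{Step 2.} \emph{Splitting at $V_1$.}

Define families in $V/V_1$ by
$$
\A_i^1=\{U/V_1:V_1\subseteq U\in\A_i\},\qquad
\A_i^0=\{(U+V_1)/V_1:V_1\not\subseteq U\in\A_i\}.
$$
If $V_1\not\subseteq U\in\A_i$, then all $q^{\ell_i}$ complements of $V_1$ in $U+V_1$ belong to $\A_i$, as they have the same set $S(U)$. Therefore $\alpha_i=p_iu_i+(1-p_i)v_i$, where
$$
p_i=\frac{q^{\ell_i}-1}{q^N-1}<q^{\ell_i-N},\qquad
u_i=|\A_i^1|\Big/{N-1\brack\ell_i-1},\qquad
v_i=|\A_i^0|\Big/{N-1\brack\ell_i}.
$$
For $J\subseteq\{1,\ldots,r\}$, let $\A(J)$ be the tuple consisting of $\A_i^1$ for $i\in J$ and $\A_i^0$ for $i\notin J$. Put $m_J=\prod_{i\in J}u_i\prod_{i\notin J}v_i$.

Every $\A(J)$ is $(N-1)$-bounded. This is clear for $J\ne\emptyset$. For $J=\emptyset$, take $U_i\in\A_i$ not containing $V_1$. As $L>N$, some nonzero $u\in U_j$ lies in the sum of the other $U_i$. Replace $U_j$ by a complement of $V_1$ in $U_j+V_1$ that contains $u+e_1$. The new sum is $V_1+\sum U_i$, so this space has dimension at most $N$.

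We claim that $|\A_h^0|\le1$ if $\ell_h=N-1$. Suppose not. Then all members of the other families lie in an $(N-1)$-subspace $W_0$, the preimage of the intersection of two members of $\A_h^0$. There are $[t+1]$ hyperplanes containing $W_0$, and each $U\in\A_h\setminus\{W_0\}$ lies in at most $[t]$ of them. So one of them, $H$, fails to contain at least $(|\A_h|-1)q^t/[t+1]$ members of $\A_h$. Let $\B$ be the family of the intersections of these members with $H$. It is nonempty, and each of its members arises at most $q^{t+1}$ times. Hence
$$
|\A_h|\le1+q[t+1]\,|\B|\le[t+2]\,|\B|.
$$
Replacing $\A_h$ by $\B$ gives an $(N-1)$-bounded tuple in $H$ to which the induction hypothesis applies. Since $\sum_{i\ne h}\ell_i=t+1$, we obtain
$$
\alpha\le[t+2]\,\frac{[N-1]}{[N]}\prod_{i\ne h}{N-1\brack\ell_i}{N\brack\ell_i}^{-1}<[t+2]\,q^{-t-2}<1.
$$
This proves the claim. The induction hypothesis now applies to $\A(J)$ for $|J|\le1$ and gives
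\begin{equation}\label{mJ}
m_J\le1\qquad(|J|\le1).
\end{equation}
If $m_\emptyset=1$, then $\A(\emptyset)$ is standard, and being shifted it is standard on $V_N/V_1$. Shiftedness then gives $\A_i\supseteq{V_N\brack\ell_i}$ for all $i$. Thus
\begin{equation}\label{eqcase}
\alpha=m_\emptyset=1\quad\text{implies that }(\A_i)\text{ is standard.}
\end{equation}

\medskip\noindent\textbf{Step 3.} \emph{If $r=2$, the tuple is standard or dual standard.}

Here $p_1<1/4$ and $p_2<1/2$. Let $\theta_i=p_iu_i/\alpha_i$ be the proportion of members of $\A_i$ that contain $V_1$. If $\theta_1\le p_1$ and $\theta_2\le p_2$, then
$$
\alpha\le\frac{\alpha(1-\theta_1)(1-\theta_2)}{(1-p_1)(1-p_2)}=m_\emptyset\le1,
$$
and the tuple is standard by (\ref{eqcase}). Otherwise we use (\ref{mJ}) and $\alpha\ge1$ in the form
$$
\theta_1(1-\theta_2)\le p_1(1-p_2),\qquad\theta_2(1-\theta_1)\le p_2(1-p_1).
$$
Multiplying by $1-\theta_1$ and $\theta_1$ and adding gives $(\theta_1-p_1)(\theta_1-1+p_2)\ge0$. So $\theta_1>p_1$ forces $\theta_1\ge1-p_2$, and then the first inequality gives $\theta_2\ge1-p_1$. The case $\theta_2>p_2$ is symmetric and gives the same two bounds.

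The annihilators form an $N$-bounded shifted pair with dimensions $\ell_2,\ell_1$ and the same $\alpha$. Let $\varphi_i$ be the proportion of members of $\A_i$ inside $V_{n-1}$. By the same argument, either our pair is dual standard, or $\varphi_1\ge1-p_1$ and $\varphi_2\ge1-p_2$. We show that these four lower bounds cannot all hold.

The members $U$ with $V_1\subseteq U\subseteq V_{n-1}$ give an $(N-1)$-bounded pair in $V_{n-1}/V_1$. By induction, or trivially if $t=1$, its product of sizes is at most ${N-1\brack\ell_1-1}{N-1\brack\ell_2-1}$. Consequently
\begin{equation}\label{both}
(\theta_1+\varphi_1-1)(\theta_2+\varphi_2-1)\le p_1p_2.
\end{equation}
Both factors are at least $1-p_1-p_2$. If $\ell_2\le N-2$, then $p_2<1/4$ and (\ref{both}) fails. Let $\ell_2=N-1$. Either $\theta_2=1$, or $\A_2^0$ contains $V_N/V_1$, in which case $\A_1\subseteq{V_N\brack\ell_1}$ and $\varphi_1=1$. In both cases the left side of (\ref{both}) is at least $(1-p_2)(1-p_1-p_2)>1/8>p_1p_2$, a contradiction.

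\medskip\noindent\textbf{Step 4.} \emph{If $r\ge3$, the tuple is standard.}

Now $t=1$. Suppose first that $\ell_r\ge2$. Since $\dim V/V_1=N$, trivially
$$
u_i\le\frac{q^N-1}{q^{N+1-\ell_i}-1},\qquad v_i\le\frac{q^N-1}{q^{N-\ell_i}-1}.
$$
Together with (\ref{mJ}) and Lemma~\ref{beta}, this verifies the hypotheses of Lemma~\ref{convex}. That lemma gives $\alpha=m_\emptyset=1$, and we apply (\ref{eqcase}).

If all $\ell_i=1$, then $r=n$ and $\A_i={V_{y_i}\brack1}$, say with $y_1\le\cdots\le y_n$. Some $j\ge2$ has $y_j\le j-1$, since otherwise $\langle e_i\rangle\in\A_i$ for all $i$. If $j<n$, then
$$
\alpha\le\Big(\frac{[j-1]}{[n-1]}\Big)^j\Big(\frac{[n]}{[n-1]}\Big)^{n-j}<\big(q^{-j}(q+1)\big)^{n-j}<1.
$$
So $j=n$ and the tuple is standard.

\medskip\noindent\textbf{Step 5.} \emph{Arbitrary families.}

Apply Theorem~\ref{shift}. By Steps 3 and 4, the shifted tuple is standard or dual standard. Hence $\alpha=1$ and no family has changed its size. In the standard case we are done by Theorem~\ref{shift}.

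In the dual standard case, $|\A_1|={N\brack\ell_2}$. Apply the same reasoning to the annihilators. Their first family has dimension $\ell_2$ and size ${N\brack\ell_2}\ne{N\brack\ell_1}$, so their shifted pair is not dual standard. The annihilators therefore form a standard pair, and $(\A_1,\A_2)$ is dual standard.
\end{proof}

\section{The case $r\ge3$ and $t\ge2$}

In this section $r\ge3$, $t\ge2$, $1\le\ell_i\le N-1$ and $d:=L-N\ge t$. The families $\A_i$ are nonempty, shifted and $N$-bounded. Put
$$
x=1/q,\qquad\pi_m=\prod_{y=1}^m(1-x^y),\qquad\delta_m=\frac{x^m}{1-x}.
$$

A \emph{type} is a vector $a=(a_1,\ldots,a_r)$ of nonnegative integers such that, with
$$
A=\sum a_i,\qquad s=N-A,\qquad c_i=\ell_i-a_i,\qquad b_i=s-c_i,
$$
we have $s\ge1$ and $b_i,c_i\ge0$ for all $i$. Note that $\sum c_i=s+d$. A type is \emph{simple} if at most one $a_i$ is nonzero. Recall that exactly $q^{(s-c)(\ell-c)}{n-s\brack\ell-c}{s\brack c}$ subspaces of dimension $\ell$ meet $V_s$ in dimension $c$. So the number of tuples $(U_i)\in\prod{V\brack\ell_i}$ with $a_{U_i}(s)=a_i$ for all $i$, divided by $\prod{N\brack\ell_i}$, is
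$$
w(a)=\prod_{i=1}^rq^{a_ib_i}{t+A\brack a_i}{s\brack c_i}{N\brack\ell_i}^{-1}.
$$

The first lemma is Frankl's familiar observation on shifted families of sets \cite{F}.

\begin{lemma}\label{hall}
Let $U_i\in\A_i$ and $D(s)=s+\sum_ia_{U_i}(s)$. Then $D(s)\le N$ for some $s$. The largest such $s$ satisfies $s\ge1$ and $D(s)=N$.
\end{lemma}
\begin{proof}
List the elements of $S(U_1),\ldots,S(U_r)$ with multiplicity as $h_1\ge h_2\ge\cdots$. If $D(s)>N$ for all $s$, then $h_y\ge N+2-y$ for $1\le y\le N+1$. Assign the target $N+2-y$ to the set from which $h_y$ came.

Within each set, the targets are matched to distinct elements at least as large. By exchanging partners, we may match to itself every target that already lies in the set. Replacing the matched elements by their targets gives members of the underlying shifted set families that cover $\{1,\ldots,N+1\}$. The corresponding coordinate subspaces violate $N$-boundedness. The last assertion follows from $D(0)=L>N$ and $D(s)\ge D(s+1)-1$.
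\end{proof}

Call $(a_{U_i}(s))_i$, for this largest $s$, the \emph{type of} $(U_i)$. As in Hilton--Milner arguments (compare \cite[Lemmas 3.4 and 3.5]{IK}), one member lying outside a natural configuration forces the other families to lose most of that configuration.

\begin{lemma}\label{loss}
Let $a$ be a type, and suppose that some $U\in\A_j$ has $a_U(s)>a_j$. Then the tuples of type $a$ in $\prod\A_i$ contribute at most $(\delta_t+\delta_d-\delta_t\delta_d)\,w(a)$ to $\alpha$. If $a$ is simple, they contribute at most $\delta_d\,w(a)$.
\end{lemma}
\begin{proof}
By shiftedness, $\A_j$ contains $U^*=V_{c_j-1}+\langle e_{s+1},\ldots,e_{s+a_j+1}\rangle$. For $i\ne j$, choose $U_i$ independently and uniformly subject to $a_{U_i}(s)=a_i$. The images of the $U_i$ in $V/V_s$ and the spaces $U_i\cap V_s$ are then independent and uniformly distributed. If all these $U_i$ belong to their families, one of the following events must occur, since otherwise $U^*+\sum_{i\ne j}U_i$ has dimension $s+A+1=N+1$.
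\begin{itemize}
\item[(E1)] The images of $U^*$ and the $U_i$ in $V/V_s$ do not form a direct sum.
\item[(E2)] $V_{c_j-1}$ and the spaces $U_i\cap V_s$ do not span $V_s$.
\end{itemize}
Choosing basis vectors one at a time shows that (E1) has probability at most $\sum_{y\le A}q^{y-t-A}\le\delta_t$. There are $[b_j+1]$ hyperplanes of $V_s$ containing $V_{c_j-1}$. Each contains all the $U_i\cap V_s$ with probability at most $x^{b_j+d}$, because $\sum_{i\ne j}c_i=b_j+d$. So (E2) has probability at most $\delta_d$. The two events are independent, which gives the first bound.

Let $a$ be simple. If $a_i=0$ for all $i\ne j$, then (E1) cannot occur. Otherwise $a_h=A$ for some $h\ne j$, and the image of $U^*$ is $V_{s+1}/V_s$. A tuple of type $a$ has $D(s+1)>N$, so the image of $U_h$ avoids $V_{s+1}/V_s$. Thus (E1) does not occur for tuples of type $a$.
\end{proof}

\begin{lemma}\label{total}
Let $\Sigma_1$ and $\Sigma_2$ be the sums of $w(a)$ over the simple and the non-simple types, and let $\gamma=\max_{k\ge1}kx(1-x)^{k-1}$. Then
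$$
\Sigma_1\le1+\gamma q\sum_{A\ge1}\frac{x^{(d-t+1)A}}{\pi_A},\qquad
\Sigma_2\le\sup_{A\ge2}\frac{(1-x)\,x^{(d-t)A}}{\pi_A^2}.
$$
\end{lemma}
\begin{proof}
Let $X_i$ be independent uniform $\ell_i$-subspaces of $V_N$. Say that the type $a$ \emph{occurs} if $\dim(X_i\cap V_A)=a_i$ for all $i$. This has probability
$$
P(a)=\prod_iq^{(A-a_i)c_i}{A\brack a_i}{s\brack c_i}{N\brack\ell_i}^{-1}.
$$
Since $\sum_i\big(a_ib_i-(A-a_i)c_i\big)=As-A(s+d)=-dA$, we get
\begin{equation}\label{wP}
w(a)\le x^{(d-t)A}K(a)P(a),\qquad K(a)=\prod_{i=1}^r\ \prod_{y=A-a_i+1}^A\frac1{1-x^y}.
\end{equation}

The zero type has $w=1$. A simple type with $a_i=A\ge1$ has $K(a)=1/\pi_A$. Put $p_h=(q^{\ell_h}-1)/(q^N-1)<x$. Then $V_A\subseteq X_i$ with probability at most $p_ix^{A-1}$, and $X_h\cap V_A=0$ with probability at most $1-p_h$. The multilinear function $\sum_ip_i\prod_{h\ne i}(1-p_h)$ is at most $\gamma$ on the cube $0\le p_h\le x$. This proves the bound on $\Sigma_1$.

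Let $a$ be non-simple. The logarithm of the $i$th factor of $K(a)$ is convex in $a_i$ and vanishes at $0$. So $K(a)$ is largest for $a=(A-1,1,0,\ldots,0)$, and
$$
K(a)\le\frac{1-x}{(1-x^A)\pi_A}.
$$
We claim that, given that $a$ occurs, with probability at least $\pi_{A-1}$ no non-simple type with a smaller sum occurs. For different $a$ these events are disjoint, so the claim gives $\sum P(a)\pi_{A-1}\le1$, summed over the non-simple types. With (\ref{wP}) this proves the bound on $\Sigma_2$.

The claim is trivial for $A=2$, so let $A\ge3$. The spaces $Y_i=X_i\cap V_A$ are independent and uniform in $V_A$. Split the nonzero ones into two nonempty groups, of total dimensions $m$ and $A-m$. With probability at least
$$
(1-x^m)(1-x^{A-m})\ge(1-x)(1-x^{A-1}),
$$
each group has a member not contained in $V_{A-1}$. Assume this, and condition on the dimensions of the spaces $Z_i=Y_i\cap V_{A-1}$. They are independent and uniform in $V_{A-1}$, of total dimension at most $A-2$. Add an independent uniform $Z_0\subseteq V_{A-1}$ to bring the total to $A-2$.

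The images of $Z_0,\ldots,Z_r$ span $V_{A-1}/V_2$ at least as often as $A-2$ random vectors do, that is, with probability at least $\prod_{y=2}^{A-2}(1-x^y)$. In that event, for $2\le A'<A$,
$$
\sum_i\dim(Z_i\cap V_{A'})\le(A-2)-(A-1-A')<A',
$$
so no type with sum $A'$ occurs. The product of the two probabilities is $\pi_{A-1}$.
\end{proof}

\begin{prop}\label{large}
If $q\ge3$, $t\ge5$ or $d>t$, then $\alpha\le1$, with equality only for the standard tuple.
\end{prop}
\begin{proof}
Suppose first that there is a type $a$ with $a_U(s)\le a_i$ for all $i$ and all $U\in\A_i$. If $A=0$, every $\A_i$ is contained in ${V_N\brack\ell_i}$. If $A\ge1$, then $\alpha<1$ by Lemma~\ref{compete}.

Otherwise Lemma~\ref{loss} applies to every type, and Lemma~\ref{hall} gives
$$
\alpha\le\delta_d\Sigma_1+(\delta_t+\delta_d-\delta_t\delta_d)\Sigma_2.
$$
We evaluate the bounds of Lemma~\ref{total} using Euler's identities
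$$
\sum_{A\ge0}\frac{x^A}{\pi_A}=\frac1{\pi_\infty},\qquad\sum_{A\ge0}\frac{x^{2A}}{\pi_A}=\frac{1-x}{\pi_\infty}.
$$
Always $\gamma\le1/2$, and $\gamma=4/9$ for $q=3$. Also $\pi_\infty>0.2887$ for $q=2$, $\pi_\infty>0.56$ for $q=3$, and $\pi_\infty\ge1-x-x^2$ in general. This gives the following upper bounds.
$$
\begin{array}{l|cccc|c}
&\delta_t&\delta_d&\Sigma_1&\Sigma_2&\alpha\\\hline
q\ge3&1/6&1/6&2.05&2.13&0.993\\
q=2,\ t\ge5&1/16&1/16&3.47&6&0.944\\
q=2,\ d>t&1/2&1/4&1.74&8/9&0.991
\end{array}
$$
In the last row, the supremum bounding $\Sigma_2$ is attained at $A=2$. In every case $\alpha<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $k_r=t$, so that (a) holds. We may assume that the families are nonempty. Let the members of $\F_r$ span a space $T$ of dimension $t+A$. All members of the other families contain $T$, and $\sum_{i<r}\ell_i\ge t+1$. So the product of sizes, divided by that of the $t$-star, is at most ${t+A\brack A}q^{-A(t+1)}$. This is less than $1$ unless $A=0$, and then the families are contained in a $t$-star.

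Now let $k_r>t$ and pass to annihilators, so that $1\le\ell_i\le N-1$. If $t=1$ or $r=2$, apply Proposition~\ref{small}. Otherwise apply Theorem~\ref{shift} and Proposition~\ref{large}, noting that (a) means $d>t$. Standard and dual standard tuples correspond to the two extremal configurations in the theorem.
\end{proof}

\section{Some inequalities}

Given numbers $0<p_i<1$, write $f_i(y)=1+p_i(y-1)$.

\begin{lemma}\label{convex}
Let $r\ge3$ and $\beta>1$ satisfy
\begin{equation}\label{cond}
\prod_if_i(\sqrt\beta)<\sqrt\beta,\qquad\beta p_ip_j<(1-p_i)(1-p_j)\quad(i\ne j).
\end{equation}
Let $u_i,v_i\ge0$ and $m_J=\prod_{i\in J}u_i\prod_{i\notin J}v_i$. If $m_J\le1$ for $|J|\le1$ and $m_J\le\beta$ for all $J$, then $\prod_i(p_iu_i+(1-p_i)v_i)\le1$, with equality only if $m_\emptyset=1$.
\end{lemma}
\begin{proof}
We may assume that the product is positive. Replacing the vanishing $v_i$ by a small positive number keeps the hypotheses and strictly increases the product, so let all $v_i>0$. Put $R=1/m_\emptyset\ge1$ and $\rho_i=\max\{1,u_i/v_i\}$. Then $1\le\rho_i\le R$ and $\prod\rho_i\le\beta R$, and the product is at most $\Phi=R^{-1}\prod f_i(\rho_i)$. If $R=1$, then $\Phi=1$. We show that $\Phi<1$ for $R>1$.

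The function $\prod f_i(y)-y$ is convex, vanishes at $1$ and is negative at $\sqrt\beta$. This settles $R\le\sqrt\beta$.

For larger $R$, note that $\log f_i(\rho)$ is increasing and convex in $\log\rho$. So for fixed $R$ the maximum of $\Phi$ is attained at a vertex of the polytope of admissible vectors $(\log\rho_i)$. If $\sqrt\beta\le R\le\beta$, this gives
$$
\Phi\le f_i(R)f_j(R)f_h(\beta/R)/R
$$
for some distinct $i,j,h$. The right side is log-convex in $\log R$. It is less than $1$ at $R=\sqrt\beta$, and at $R=\beta$ too, because
$$
f_i(\beta)f_j(\beta)-\beta=(\beta-1)\big(\beta p_ip_j-(1-p_i)(1-p_j)\big)<0.
$$
If $R\ge\beta$, then $\Phi\le f_i(R)f_j(\beta)/R\le f_i(\beta)f_j(\beta)/\beta<1$ for some $i\ne j$.
\end{proof}

\begin{lemma}\label{beta}
Let $r\ge3$, $1\le\ell_1\le\cdots\le\ell_r$, $\ell_r\ge2$ and $\sum\ell_i=N+1$. Then (\ref{cond}) holds for $p_i=(q^{\ell_i}-1)/(q^N-1)$ and
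$$
\beta=\max_{|J|\ge2}\ \prod_{i\in J}\frac{q^N-1}{q^{N+1-\ell_i}-1}\prod_{i\notin J}\frac{q^N-1}{q^{N-\ell_i}-1}>1.
$$
\end{lemma}
\begin{proof}
We first show that $\beta<q^N$. If $\ell_r=N-1$, the dimensions are $1,1,N-1$, and comparing the choices of $J$ gives $\beta=[N]$. Otherwise $N\ge4$, and by convexity
$$
\sum p_i\le\frac{q^{N-2}+q^2+q-3}{q^N-1}<\frac12.
$$
The factor for $i\notin J$ equals $q^{\ell_i}/(1-p_i)$, and the factor for $i\in J$ is less than $1/q$ times this. Hence $\beta<q^{N-1}/\prod(1-p_i)<2q^{N-1}\le q^N$.

For $i\ne j$ we have $\ell_i+\ell_j\le N$, so $q^N-q^{\ell_i}\ge q^{N-\ell_j}(q^{\ell_j}-1)$. Multiplying this by the symmetric inequality gives $(1-p_i)(1-p_j)\ge q^Np_ip_j$, which proves the second condition.

For the first condition it suffices, by convexity, to find $R\ge\sqrt\beta$ with $\prod f_i(R)<R$. For $R=q^{N/2}$ we have $f_i(R)=(R+q^{\ell_i})/(R+1)$. This is log-convex in $\ell_i$ and equals $1$ at $\ell_i=0$, so the product is largest for the dimensions $1,1,N-1$. Thus
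$$
\prod f_i(R)\le\frac Rq\Big(\frac{R+q}{R+1}\Big)^3,
$$
which is less than $R$ if $R>q^{2/3}+q^{1/3}$. As $N\ge3$, this holds unless $(q,N)=(2,3)$. In that case $\beta=7$ and $(p_1,p_2,p_3)=(\frac17,\frac17,\frac37)$, and $R=2.7$ works.
\end{proof}

\begin{lemma}\label{compete}
In the setting of Section~4, every type $a$ with $A\ge1$ satisfies
$$
\prod_i\Big|\Big\{U\in{V\brack\ell_i}:a_U(s)\le a_i\Big\}\Big|<\prod_i{N\brack\ell_i}.
$$
\end{lemma}
\begin{proof}
Each $U$ counted in the $i$th factor lies in an $(s+a_i)$-subspace containing $V_s$. So this factor is at most ${t+A\brack a_i}{\ell_i+b_i\brack\ell_i}$. Note that $N-\ell_i=b_i+A-a_i$, and put $\lambda(y)=-\log(1-x^y)$. The logarithm of the ratio of the two sides is then at most
\begin{multline*}
\sum_i\sum_{y=1}^{a_i}\big(\lambda(y)-\lambda(y+t+A-a_i)\big)
-\sum_i\sum_{y=b_i+1}^{b_i+A-a_i}\big(\lambda(y)-\lambda(y+\ell_i)\big)\\
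-\Big(\sum_ia_ib_i+(d-t)A\Big)\log q.
\end{multline*}
Use $\log q\ge\lambda(1)$ and $\lambda(y)=\sum_{m\ge1}x^{my}/m$, and treat each $z=x^m$ separately. With $\langle y\rangle=1-z^y$, it suffices to prove for $0<z\le1/2$ that
\begin{equation}\label{poly}
\sum_iF_i<\sum_iG_i+(1-z)\Big(\sum_ia_ib_i+(d-t)A\Big),
\end{equation}
where $F_i=\langle a_i\rangle\langle t+A-a_i\rangle$ and $G_i=z^{b_i}\langle A-a_i\rangle\langle\ell_i\rangle$.

We have $F_i\le(1-z)a_i$, strictly if $a_i\ge1$. This proves (\ref{poly}) if $d>t$, or if the set $I=\{i:a_i\ge1,\ b_i=0\}$ is empty. In any case it accounts for the terms $F_i$ with $i\notin I$. So let $d=t$ and $I\ne\emptyset$. For $i\in I$ we have $\ell_i=s+a_i$ and $t+A-a_i=L-\ell_i$.

\medskip\noindent\textbf{Case 1.} $|I|\ge3$.

For $i\in I$ we have $F_i-G_i<z^{A-a_i}+z^{s+a_i}-z^{a_i}$. Order $I$ cyclically, and let $i'$ be the successor of $i$. Then $z^{A-a_i}\le z^{a_{i'}}/2$ and $z^{s+a_i}\le z^{a_i}/2$. Summing gives $\sum_{i\in I}(F_i-G_i)<0$.

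\medskip\noindent\textbf{Case 2.} $I=\{1,2\}$, after relabelling.

Put $L'=L-\ell_1-\ell_2\ge1$. Then
$$
F_1=\langle a_1\rangle\langle\ell_2+L'\rangle\le G_2+z^{s+a_2}\langle a_1\rangle\langle L'\rangle,
$$
and symmetrically for $F_2$. Hence
$$
F_1+F_2-G_1-G_2<z^s\langle a_1+a_2\rangle\langle L'\rangle\le\sum_{g\ge3}G_g.
$$
The last step uses $b_g\le s$, $A-a_g\ge a_1+a_2$ and $\langle L'\rangle\le\sum_{g\ge3}\langle\ell_g\rangle$.

\medskip\noindent\textbf{Case 3.} $I=\{1\}$, after relabelling.

Here $A-a_1=N-\ell_1\ge1$, so some $h\ne1$ has $a_h\ge1$ and $b_h\ge1$. As $\ell_1>a_1$,
$$
F_1-G_1<\langle a_1\rangle\big(\langle L-\ell_1\rangle-\langle A-a_1\rangle\big)\le z\langle a_1\rangle\langle L-\ell_1\rangle.
$$
If $b_h\ge2$, this is covered by the unused term $(1-z)a_h(b_h-1)\ge z$ in (\ref{poly}). If $b_h=1$, then $\ell_h\ge s$, and so
$$
z\langle L-\ell_1\rangle\le z\langle\ell_h\rangle+z^s\sum_{g\ne1,h}\langle\ell_g\rangle.
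$$
Since $A-a_g\ge a_1$ for all $g\ne1$, it follows that $F_1-G_1<\sum_{g\ne1}G_g$.
\end{proof}

\end{document}
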